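\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\k}{\Bbbk}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\surj}{\twoheadrightarrow}
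\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Resonance and the size of completed Alexander invariants]{%
Vanishing resonance and the size of completed Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadima and Suciu showed that vanishing resonance forces the completed
homology of an abelian cover to be finite-dimensional. We find the
optimal quantitative form of this theorem. In characteristic zero,
if a cover of rank $r$ is non-resonant in a single degree $i$, and
$b$ is the $i$-th Betti number of the base, then the completed $i$-th
homology is killed by the $b$-th power of the augmentation ideal, and has
dimension at most $\binom{b+r-1}{r}$. Both bounds are attained whenever
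$i,r\ge 2$. If resonance also vanishes in lower degrees, we obtain
finer bounds, with versions in every characteristic. We also extend the
finiteness theorem to all nilpotent covers, and show that it fails for
virtually abelian ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}
An infinite cover of a finite complex usually has infinite-dimensional
homology. For free abelian covers, Dwyer and Fried \cite{DF} determined
exactly when this does not happen. Their criterion requires knowledge of
the Alexander invariants of the base. After completing at the augmentation
ideal, there is a test which uses only cup products. It was found by
Dimca and Papadima \cite{DP} in degree one, and by Papadima and Suciu
\cite{PS} in all degrees.

Throughout, $\k$ is an algebraically closed field, and $X$ is a connected
CW-complex with finite $i$-skeleton, for some $i\ge 1$. We write
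$\pi=\pi_1(X)$ and $b_j(X)=\dim_\k H_j(X,\k)$. An epimorphism
$\nu\colon\pi\surj G$ defines a cover $X^\nu\to X$. Let $J\subset \k G$
be the augmentation ideal, and set
\[
\hH_j(X^\nu)=\varprojlim_q\, H_j(X^\nu,\k)/J^qH_j(X^\nu,\k).
\]
Let $\bar G\cong\Z^r$ be the largest torsion-free abelian quotient of $G$,
and let $\bar\nu\colon \pi\surj\bar G$ be the induced map. The part of the
$j$-th resonance variety of $X$ which is visible from the cover is the cone
\[
\RR^j_\nu=\big\{w\in H^1(\bar G,\k) \mid
H^j\big(H^*(X,\k),\,\bar\nu^*(w)\cup -\big)\ne 0\big\}\subseteq\k^r .
\]
Theorem 1.1(2) of \cite{PS} says that, if $G$ is abelian and
$\RR^j_\nu\subseteq\{0\}$ for all $j\le i$, then $\hH_i(X^\nu)$ is
finite-dimensional. It gives no estimate for the size of this module.

Such estimates are known for $i=1$ and the universal abelian cover.
Aprodu, Farkas, Papadima, Raicu, and Weyman \cite{AFPRW22} proved that
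a Koszul module of finite length in $r$ variables vanishes in
degree $r-3$, and gave a sharp bound for its Hilbert function. Their
vanishing theorem holds in characteristic $0$, and in characteristic
$p\ge r-2$ \cite{AFPRW19}. Raicu and VandeBogert \cite{RV} proved vanishing
in degree $2r-7$ over any field. See \cite{Fa} for a survey of the
degree one theory, and \cite{Su} for the structure of Koszul modules in
higher degrees. Here we treat all degrees and all abelian covers, and
then pass to nilpotent covers.

\subsection{Optimal bounds for abelian covers}
Our first result involves one resonance variety and one Betti number.

\begin{theorem}
\label{thm:A}
Suppose $\ch\k=0$ and $G$ is abelian, of rank $r\ge 1$. Put $b=b_i(X)$.
\begin{enumerate}
\item \label{A1}
If $\RR^i_\nu\subseteq\{0\}$, then
\[
J^{b}\cdot\hH_i(X^\nu)=0 \qquad\text{and}\qquad
\dim_\k \hH_i(X^\nu)\le\binom{b+r-1}{r}.
\]
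\item \label{A2}
If $\dim\RR^i_\nu\le d$, where $0\le d<r$, then the module
$H=H_i(X^\nu,\k)$ satisfies
\[
\limsup_{q\to\infty}\ \frac{d!}{q^d}\,\dim_\k H/J^qH\le
\binom{b+r-d-1}{r-d}.
\]
\end{enumerate}
For every $i\ge 2$, $r\ge 2$, $b\ge 1$, and $0\le d<r$, each of these
three bounds is best possible.
\end{theorem}

Part \eqref{A2} bounds the multiplicity of the Alexander invariant at the
trivial character whenever $\RR^i_\nu\ne\k^r$.

\subsection{Vanishing resonance in a range of degrees}
Under the hypothesis of \cite{PS}, we may replace $b$ by a number
$c\le b$, and we may work in any characteristic.

\begin{theorem}
\label{thm:B}
Suppose $G=\Z^r$ with $r\ge 2$, and $\RR^j_\nu\subseteq\{0\}$ for all
$j\le i$. Put
\[
c=\sum_{j=0}^i(-1)^j(j+1)\,b_{i-j}(X).
\]
Put $\gamma=0$ if $\ch \k=0$ or $\ch\k\ge r-2$, and
$\gamma=\lfloor (r-3)^2/4\rfloor$ otherwise. Then $0\le c\le b_i(X)$,
\[
J^{c+\gamma}\cdot\hH_i(X^\nu)=0, \qquad\text{and}\qquad
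\dim_\k \hH_i(X^\nu)\le\binom{c+2\gamma+r-1}{r}.
\]
In characteristic $0$, the exponent $c$ is best possible for all
$i\ge 1$, $r\ge 2$, and $c>\binom{r-2}{i}$.
\end{theorem}

When $i=1$ and $b_1(X)=r$, the case $\gamma=0$ of the underlying algebraic
statement, Theorem \ref{thm:linear}\eqref{L2}, is the vanishing theorem of
\cite{AFPRW22, AFPRW19}. In that special situation the exponent drops by
one, since the module has no part of degree zero; moreover, \cite{AFPRW22}
has a better dimension bound, and \cite{RV} has a better bound in small
characteristic.

\subsection{Nilpotent covers}
Resonance only sees the abelianization of $G$. Even so, it
controls all nilpotent covers.

\begin{theorem}
\label{thm:C}
Suppose $G$ is an infinite nilpotent group of Hirsch length $h$, and
$\RR^i_\nu\subseteq\{0\}$. Then $\hH_i(X^\nu)$ is finite-dimensional.
If $\ch\k=0$ and $b=b_i(X)$, then
\[
\dim_\k\hH_i(X^\nu)\le \binom{b+r-1}{r}^{2^{h-r}}.
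\]
\end{theorem}

Finiteness fails for a virtually abelian group $G$, even if
resonance vanishes in all degrees (Example \ref{ex:virt}). As applications,
we give a necessary and sufficient finiteness criterion for nilpotent
covers (Corollary \ref{cor:criterion}), and we bound the nilpotent
quotients of given derived length of a group with vanishing resonance
(Corollary \ref{cor:solv}).

\subsection{Methods and limitations}
As in \cite{PS}, the equivariant spectral sequence of \cite{PS-tams}
reduces the abelian case to a question about linear complexes. We relate
this question to the cohomology of the symmetric powers of a vector bundle
on $\PP^{r-1}$. This follows \cite{RV}, where the bundle is the cotangent
bundle; the use of Eagon--Northcott type complexes to bound regularity goes
back to \cite{GLP}. To handle the arbitrary bundles that arise here, we
use Griffiths' vanishing theorem for the exponent, and the decomposition of
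cohomology tables of Eisenbud and Schreyer \cite{ES} for the dimension.

The passage to nilpotent covers uses the Artin--Rees property, as in
\cite{BD}, and the classical observation that a scalar commutator is
constrained by its determinant. Other finiteness criteria for the first
homology of nilpotent covers can be found in \cite{EH}.

The exponent bound in Theorem \ref{thm:A} is false in every positive
characteristic (Example \ref{ex:charp}). We do not know whether the
dimension bound survives there. We also do not claim that the bound in
Theorem \ref{thm:C} is optimal when $h>r$.

\section{Vector bundles on projective space}
\label{sect:bundles}

This section contains two lemmas on the cohomology of vector bundles
on $\PP^n$, where $n\ge 1$.

\subsection{Cohomology tables}
A coherent sheaf $\cF$ is \emph{$u$-regular} if $H^s(\cF(u-s))=0$ for all
$s\ge 1$. By Mumford's theorem, $H^s(\cF(q))$ then vanishes for all
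$s\ge 1$ and $q\ge u-s$.

Given integers $z_1>\cdots>z_n$, put $z_0=\infty$ and $z_{n+1}=-\infty$.
The \emph{supernatural table} with root sequence $z$ is
\[
T^s_z(q)=\begin{cases}
\frac{1}{n!}\prod_{l=1}^n|q-z_l| &\text{if } z_s>q>z_{s+1},\\
0&\text{otherwise.}\end{cases}
\]
By \cite[Theorem 0.5]{ES}, the cohomology table of any vector bundle $\cK$
on $\PP^n$, over any field, is a finite sum
\begin{equation}
\label{eq:ES}
h^s(\cK(q))=\sum_z a_z\,T_z^s(q)\qquad (0\le s\le n,\ q\in\Z),
\end{equation}
with positive rational coefficients $a_z$. Letting $q\to\infty$, we
find that $\sum a_z=\rank\cK$. We will also use the identity
\begin{equation}
\label{eq:binom}
\sum_{t=0}^{N}(N-t)\binom{t+n-1}{n-1}=\binom{N+n}{n+1}.
\end{equation}

\begin{lemma}
\label{lem:table}
Let $\cK$ be a vector bundle of rank $n$ on $\PP^n$. If $\cK$ is
$u$-regular and $\cK^\vee$ is $v$-regular, where $u,v\ge0$, then
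\[
\sum_{q\ge -1}h^1(\cK(q))\le\binom{u+v+n}{n+1}.
\]
\end{lemma}

\begin{proof}
Let $z$ be a root sequence occurring in \eqref{eq:ES}, and let $s\in[1,n]$
be the largest index with $z_s=z_1-s+1$. Then $T_z^s(z_1-s)>0$, and so
$H^s(\cK(z_1-s))\neq 0$. Hence $z_1\le u-1$.

By Serre duality, \eqref{eq:ES} yields a decomposition of the table of
$\cK^\vee$, in which $z$ is replaced by $-z_n-n-1>\cdots>-z_1-n-1$. The
same argument gives $-z_n-n-1\le v-1$. Therefore $z_l\ge -v-l$ for
all $l$.

It follows that, for $-v-1\le q\le u-1$,
\[
T^1_z(q)\le\frac{u-1-q}{n!}\prod_{l=2}^n(q+v+l)
=\frac{u-1-q}{n}\binom{q+v+n}{n-1},
\]
while $T^1_z(q)=0$ for $q\ge u$. Since $\sum a_z=n$, the claim follows
from \eqref{eq:binom}, with $t=q+v+1$ and $N=u+v$.
\end{proof}

\subsection{Symmetric powers of a subbundle}
Subbundles are always understood to have locally free quotients.

\begin{definition}
\label{def:adm}
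Let $\cZ$ be a subbundle of a trivial bundle on $\PP^n$. An integer
$\gamma\ge0$ is \emph{admissible} for $\cZ$ if
\begin{equation}
\label{eq:adm}
H^m\big((\Sym^j\cZ)(-m-\gamma-1)\big)=0
\quad\text{for all $j,m\ge 0$ with $j+m<n$}.
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:adm}
Let $\cZ$ be a subbundle of a trivial bundle on $\PP^n$.
\begin{enumerate}
\item \label{a1}
If $\ch\k=0$, then $g=\deg\cZ^\vee$ is admissible.
\item \label{a2}
Suppose there is a finite exact sequence
$0\to\cZ\to\cM^0\to\cM^1\to\cdots\to 0$, in which $\cM^m$ is a direct sum
of copies of $\cO(m)$. Then $\lfloor (n-2)^2/4\rfloor$ is admissible. If
$\ch\k=0$ or $\ch\k\ge n-1$, then $0$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{a1} Griffiths' theorem \cite[\S 7.3.A]{La} states that, in
characteristic $0$,
\[
H^s(\omega_{\PP^n}\otimes\Sym^j\cF\otimes\det\cF\otimes\cO(e))=0
\]
for every globally generated bundle $\cF$, and all $s,e\ge 1$ and $j\ge0$.
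Take $\cF=\cZ^\vee$, $s=n-m$, and $e=m+1$, and apply Serre duality.

\eqref{a2} Condition \eqref{eq:adm} is clear for $j=0$. It is also clear
for $m=0$, since $\Sym^j\cZ$ embeds in a trivial bundle. So assume
$j,m\ge1$; then $j\le n-2$.

Line bundles have no cohomology in degrees $1,\dots,n-1$. Thus, if
$\cF\to\cN^\bullet$ is a right resolution by sums of line bundles, and
$m<n$, then $H^m(\cF(q))$ is a subquotient of $H^0(\cN^m(q))$.

If $\ch\k=0$ or $\ch\k\ge n-1$, then $\Sym^j\cZ$ is a direct summand of
$\cZ^{\otimes j}$. The latter bundle is resolved by
$(\cM^\bullet)^{\otimes j}$, whose $m$-th term is a sum of copies of
$\cO(m)$. This proves \eqref{eq:adm} with $\gamma=0$.

In general, let $\cN^\bullet$ be the cosimplicial bundle attached to
$\cM^\bullet$ by the Dold--Kan correspondence \cite{DoPu}. Its $m$-th term
is a sum of copies of $\cM^0,\dots,\cM^m$. Locally on $\PP^n$, the map
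$\cZ\to\cM^\bullet$ is a homotopy equivalence, and so
$\cZ\to\cN^\bullet$ is a cosimplicial homotopy equivalence. Any functor
preserves such equivalences. Hence $\Sym^j\cN^\bullet$ resolves
$\Sym^j\cZ$, and its $m$-th term is a sum of line bundles of degree at most
$jm$. Thus \eqref{eq:adm} holds as soon as $\gamma\ge (j-1)m$. Since
$(j-1)+m\le n-2$, we may take $\gamma=\lfloor (n-2)^2/4\rfloor$.
\end{proof}

\section{The homology of a linear complex}
\label{sect:linear}

We now prove the algebraic statements behind Theorems \ref{thm:A}
and \ref{thm:B}.

\subsection{The bundle of cycles}
\label{subsec:cycles}
Let $S=\k[x_1,\dots,x_r]$, where $r\ge1$, and let $\m=(x_1,\dots,x_r)$. A
\emph{linear complex} is a chain complex $E$ with terms
$E_j=S\otimes_\k A_j$, $j\ge 0$, where $\dim_\k A_j<\infty$, and whose
differentials $\partial_j$ are matrices of linear forms. We grade $H_j(E)$
by placing $S_q\otimes A_j$ in degree $q$. For $w\in\k^r$, let $E(w)$ be
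the complex obtained by evaluation at $w$. We say that $E$ is
\emph{non-resonant in degree $i$} if $H_i(E(w))=0$ for all $w\ne0$.

Assume this is the case. If $r=1$, then $H_i(E)=\ker\partial_i(1)$,
placed in degree $0$. Suppose now $r\ge2$, and put $n=r-1$. On $\PP^n$ we
have the complex
\begin{equation}
\label{eq:sheaf}
A_{i+1}\otimes\cO(-1)\to A_i\otimes\cO\to A_{i-1}\otimes\cO(1)
\to\cdots\to A_0\otimes\cO(i)\to0 .
\end{equation}
The ranks of the first two maps are lower semicontinuous functions with
constant sum, so both are constant. Hence the image of the first map and
the kernel of the second are one and the same subbundle,
$\cZ\subseteq A_i\otimes\cO$. It follows that
\begin{equation}
\label{eq:coker}
H_i(E)_{q+1}=\coker\big(S_q\otimes A_{i+1}\to H^0(\cZ(q+1))\big),
\end{equation}
and that $H_i(E)$ is finite-dimensional, in any characteristic.

Both $\cZ(1)$ and $\cZ^\vee$ are globally generated. Set
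\[
\rho=\rank\cZ,\qquad c=\deg\cZ(1),\qquad g=\deg\cZ^\vee .
\]
These integers are non-negative, and $\rho=c+g$. The quotient
$\cQ=(A_i\otimes\cO)/\cZ$ has degree $g$, and it is a subbundle of
$A_{i-1}\otimes\cO(1)$. Thus $\cQ^\vee(1)$ is globally generated, which
forces $\rank\cQ\ge g$. In other words,
\begin{equation}
\label{eq:slack}
c+2g\le\dim_\k A_i .
\end{equation}

\subsection{The main estimate}
We keep the above notation.

\begin{prop}
\label{prop:main}
Let $E$ be non-resonant in degree $i$, let $r\ge2$, and let $\gamma$ be
admissible for $\cZ$.
\begin{enumerate}
\item \label{m1}
We have $H_i(E)_q=0$ for $q\ge c+\gamma$, and
$\dim_\k H_i(E)\le\binom{c+2\gamma+r-1}{r}$.
\item \label{m2}
If $\gamma=0$, $\dim_\k A_{i+1}=\rho+n$, and $H^0(\cZ)\ne0$, then
$H_i(E)_{c-1}\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\rho>0$, since otherwise $H_i(E)=0$. Let $U=\k^{\rho+n}$.
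The linear maps $U\to A_{i+1}$ for which $U\otimes\cO\to\cZ(1)$ is not
surjective at a given point of $\PP^n$ form a set of codimension $n+1$. A
general map therefore gives an exact sequence
\begin{equation}
\label{eq:K}
0\to\cK\to U\otimes\cO\to\cZ(1)\to0,
\end{equation}
with $\cK$ a bundle of rank $n$. By \eqref{eq:coker}, the space
$H_i(E)_{q+1}$ is a subquotient of $H^1(\cK(q))$. In view of Lemma
\ref{lem:table}, part \eqref{m1} will follow if $\cK$ is
$(c+\gamma)$-regular and $\cK^\vee$ is $\gamma$-regular.

The Buchsbaum--Rim complex of a surjection of vector bundles is exact
\cite[\S A2.6]{Ei}. For \eqref{eq:K}, it is a resolution
\begin{gather}
\label{eq:BR}
0\to\cP_{n-1}\to\cdots\to\cP_1\to\cP_0\to\cK\to0,\\
\notag
\cP_j={\textstyle\bigwedge}^{\rho+1+j}U\otimes(\Sym^j\cZ)^\vee(-j-c).
\end{gather}
Let $s\ge1$ and $s+j\le n$, and put $m=n-s-j$; then $j+m<n$. By Serre
duality, $H^{s+j}(\cP_j(c+\gamma-s))$ is dual to a sum of copies of
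$H^m((\Sym^j\cZ)(-m-\gamma-1))$. Hence
\begin{equation}
\label{eq:Pj}
H^{s+j}(\cP_j(c+\gamma-s))=0\qquad\text{for all $s\ge1$ and $j\ge0$}.
\end{equation}
Chasing through \eqref{eq:BR}, we obtain $H^s(\cK(c+\gamma-s))=0$ for
$s\ge1$.

Next, dualize \eqref{eq:K}. For $s\ge1$ we have $H^s(\cO(\gamma-s))=0$, so
$H^s(\cK^\vee(\gamma-s))$ embeds in $H^{s+1}(\cZ^\vee(\gamma-s-1))$. This
group is zero for $s\ge n$. For $s<n$, it is dual to
$H^m(\cZ(-m-\gamma-1))$ with $m=n-s-1$, which vanishes by the case $j=1$ of
\eqref{eq:adm}. This proves \eqref{m1}.

For \eqref{m2}, take $U=A_{i+1}$. A globally generated bundle of degree $0$
is trivial, so $H^0(\cZ)\ne0$ implies $c\ge1$. Thus $H^1(\cO(c-2))=0$, and
$H_i(E)_{c-1}=H^1(\cK(c-2))$. Split \eqref{eq:BR} into short exact
sequences $0\to\cK_{j+1}\to\cP_j\to\cK_j\to0$, with $\cK_0=\cK$ and
$\cK_{n-1}=\cP_{n-1}$. By \eqref{eq:Pj} with $s=2$, the connecting maps
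$H^{j+1}(\cK_j(c-2))\to H^{j+2}(\cK_{j+1}(c-2))$ are onto. Hence
$H^1(\cK(c-2))$ surjects onto
\[
H^n(\cP_{n-1}(c-2))\cong H^0(\Sym^{n-1}\cZ)^\vee\ne0 . \qedhere
\]
\end{proof}

\subsection{Bounds in terms of ranks}
When $\partial_i=0$, the next theorem is the classical Buchsbaum--Rim bound
for the cokernel of a matrix of linear forms.

\begin{theorem}
\label{thm:linear}
Let $E$ be a linear complex over $S$, and put $b=\dim_\k A_i$.
\begin{enumerate}
\item \label{L1}
If $\ch\k=0$ and $E$ is non-resonant in degree $i$, then $H_i(E)_q=0$ for
$q\ge b$, and $\dim_\k H_i(E)\le\binom{b+r-1}{r}$.
\item \label{L2}
Suppose $r\ge2$ and $E$ is non-resonant in all degrees $j\le i$. Then
$c=\sum_{j=0}^i(-1)^j(j+1)\dim_\k A_{i-j}$. With $\gamma$ as in Theorem
\ref{thm:B}, we have $H_i(E)_q=0$ for $q\ge c+\gamma$, and
$\dim_\k H_i(E)\le\binom{c+2\gamma+r-1}{r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
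\eqref{L1} The case $r=1$ was computed in \S\ref{subsec:cycles}. If
$r\ge2$, then $g$ is admissible by Lemma \ref{lem:adm}\eqref{a1}. Apply
Proposition \ref{prop:main} and inequality \eqref{eq:slack}.

\eqref{L2} Now \eqref{eq:sheaf} provides a right resolution of $\cZ$ with
terms $A_{i-m}\otimes\cO(m)$. Taking degrees gives the formula for $c$, and
Lemma \ref{lem:adm}\eqref{a2} shows that $\gamma$ is admissible. Apply
Proposition \ref{prop:main} again.
\end{proof}

\begin{corollary}
\label{cor:mult}
Suppose $\ch\k=0$, and the cone $\{w\mid H_i(E(w))\ne0\}$ has dimension at
most $d$, where $0\le d<r$. Then, for all $q\ge 0$,
\[
\sum_{t\le q}\dim_\k H_i(E)_t\le\binom{b+r-d-1}{r-d}\binom{q+d}{d}.
\]
\end{corollary}

\begin{proof}
The cone is Zariski closed. Choose coordinates so that it meets the
subspace $x_1=\cdots=x_d=0$ at most at $0$. Put
$E^{(l)}=E/(x_1,\dots,x_l)E$ and $M^{(l)}=H_i(E^{(l)})$. Multiplication by
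$x_{l+1}$ is injective on $E^{(l)}$, so $M^{(l)}/x_{l+1}M^{(l)}$ embeds in
$M^{(l+1)}$. Therefore
\[
\dim_\k M^{(l)}_t\le\dim_\k M^{(l)}_{t-1}+\dim_\k M^{(l+1)}_t .
\]
Iterating, we get
$\sum_{t\le q}\dim_\k M^{(0)}_t\le\binom{q+d}{d}\dim_\k M^{(d)}$. Finally,
$E^{(d)}$ is a linear complex in $r-d$ variables, non-resonant in degree
$i$, so Theorem \ref{thm:linear}\eqref{L1} applies to it.
\end{proof}

\section{Abelian covers}
\label{sect:abelian}

In this section we transfer the bounds to topology, and construct the
spaces which attain them.

\subsection{The equivariant spectral sequence}
Let $G=\Z^r$, with basis $t_1,\dots,t_r$. Then $\gr_J(\k G)=S$, where $x_l$
is the class of $t_l-1$. By \cite[Proposition 4.1]{PS}, we may replace $X$
by a finite complex without changing $H_j(X^\nu,\k)$, $b_j(X)$, or
$\RR^j_\nu$, for $j\le i$.

Filter $C=C_\bullet(X^\nu,\k)$ by the powers of $J$. The first page of the
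resulting spectral sequence is a linear complex $E$, with $A_j=H_j(X,\k)$;
see \cite{PS-tams}. By \cite[Theorem 5.2]{PS},
\begin{equation}
\label{eq:PS}
\RR^j_\nu=\{w\in\k^r\mid H_j(E(w))\ne0\}.
\end{equation}

\begin{lemma}
\label{lem:ss}
Let $H=H_i(X^\nu,\k)$. There is an integer $q_0$ such that
\[
\dim_\k H/J^qH\le\sum_{t<q+q_0}\dim_\k H_i(E)_t\qquad\text{for all $q\ge0$}.
\]
In particular, $\dim_\k\hH_i(X^\nu)\le\dim_\k H_i(E)$ if the latter is
finite. If $H_i(E)_q=0$ for all $q\ge N$, then $J^N\cdot\hH_i(X^\nu)=0$.
\end{lemma}

\begin{proof}
Let $F^q\subseteq H$ consist of the classes of cycles lying in $J^qC_i$.
As for any filtered complex, $F^q/F^{q+1}$ is a subquotient of the
corresponding term of the second page, which is $H_i(E)_q$. Clearly
$J^qH\subseteq F^q$. By the Artin--Rees lemma, there is a $q_0$ with
$F^{q+q_0}\subseteq J^qH$ for all $q$. This gives the inequality. Under the
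last hypothesis, $F^N=F^{N+1}=\cdots$, and so
$J^NH\subseteq F^N\subseteq J^qH$ for all $q$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorems \ref{thm:A} and \ref{thm:B}]
In characteristic $0$, a unipotent operator of finite order is trivial.
Thus, in Theorem \ref{thm:A}, the torsion subgroup of $G$ acts trivially on
each $H/J^qH$. The coinvariants of $H$ under this subgroup are
$H_i(X^{\bar\nu},\k)$. Hence we may assume $G=\Z^r$ in both theorems. Now
combine \eqref{eq:PS} and Lemma \ref{lem:ss} with Theorem \ref{thm:linear}
and Corollary \ref{cor:mult}. The inequalities $0\le c\le b_i(X)$ were
obtained in \S\ref{subsec:cycles}.
\end{proof}

\subsection{Extremal spaces}
\label{subsec:extremal}
All our examples are built in the same way. Start with a finite complex $Y$
of dimension $i$, and with $\nu\colon\pi_1(Y)\surj\Z^r$, such that the
Hurewicz map $\pi_i(Y^\nu)\to H_i(Y^\nu,\Z)$ is onto. We may then attach
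$(i+1)$-cells to $Y$ so that their lifts have any prescribed integral
$i$-cycles of $Y^\nu$ as boundaries. Call the result $X$.

In each example, the boundary maps of $X^\nu$ will be matrices of linear
forms in $x_l=t_l-1$. The first page $E$ is then given by the same
matrices. Since $\k G$ is obtained from $S$ by inverting the elements
$1+x_l$, we have
\[
H_i(X^\nu,\k)/J^qH_i(X^\nu,\k)=H_i(E)/\m^qH_i(E).
\]
The first two examples complete the proofs of Theorems \ref{thm:A} and
\ref{thm:B}.

\begin{example}
\label{ex:band}
Let $i\ge2$, and let $Y$ be a wedge of $r$ circles and $b$ spheres $S^i$,
with $\nu$ the abelianization. Put $s=r-d$. Attach $b+s-1$ cells according
to the $b\times(b+s-1)$ band matrix
\[
\partial_{i+1}=\begin{pmatrix}
x_1&\cdots&x_s&&\\
&\ddots&&\ddots&\\
&&x_1&\cdots&x_s
\end{pmatrix}.
\]
This matrix has rank $b$ unless $x_1=\cdots=x_s=0$. Hence $b_i(X)=b$, and
$\RR^i_\nu$ is a linear space of dimension $d$. We have
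$H_i(E)=M\otimes_\k\k[x_{s+1},\dots,x_r]$, where $M$ is the cokernel of the
matrix over $\k[x_1,\dots,x_s]$. So the limit in Theorem
\ref{thm:A}\eqref{A2} equals $\dim_\k M$. If $s=1$, then $M=\k^b$. If
$s\ge2$, then
\[
\dim_\k M_q\ge b\binom{q+s-1}{s-1}-(b+s-1)\binom{q+s-2}{s-1}
=(b-q)\binom{q+s-2}{s-2}.
\]
Thus $\m^{b-1}M\neq0$, and $\dim_\k M\ge\binom{b+s-1}{s}$ by
\eqref{eq:binom}. This shows that Theorem \ref{thm:A}\eqref{A2} is sharp,
and the case $d=0$ does the same for Theorem \ref{thm:A}\eqref{A1}.
\end{example}

\begin{example}
\label{ex:torus}
Let $\ch\k=0$, $i\ge1$, $r\ge2$, and $e\ge1$. Let $Y$ be the wedge of the
$i$-skeleton of the torus $(S^1)^r$ with $e$ spheres $S^i$, and let $\nu$
be induced by collapsing these spheres and mapping to the torus. The cover
$Y^\nu$ is $(i-1)$-connected. Its chain complex is the Koszul complex on
$x_1,\dots,x_r$, truncated above degree $i$, plus a free summand of rank
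$e$ in degree $i$.

The bundle of $i$-cycles is $\cZ=\cZ_0\oplus\cO^e$, where $\cZ_0$ is the
bundle of Koszul cycles. The bundle $\cZ(1)$ is generated by sections
defined over $\Q$. Hence it is generated by $\rho+n$ general integral
sections, and we attach cells along these. Then $E$ is non-resonant in all
degrees $j\le i$, and $c=\binom{r-2}{i}+e$. By Proposition
\ref{prop:main}\eqref{m2}, we have $H_i(E)_{c-1}\ne0$.

Let $E'$ be the quotient of $E$ by the summand $S^e$ of $E_i$. Then
$H_i(E')$ is the cokernel of $S^e\to H_i(E)$. The complex $E'$ is also
non-resonant in degrees $j\le i$, so $H_i(E')_q=0$ for $q\ge c-e$, by
Theorem \ref{thm:linear}\eqref{L2}. Therefore $H_i(E)_{c-1}$ lies in the
image of $S^e$, and so $\m^{c-1}H_i(E)\ne0$. Hence
$J^{c-1}\cdot\hH_i(X^\nu)\ne0$.
\end{example}

\begin{example}
\label{ex:charp}
Let $\ch\k=p>0$ and $r=p^a+3$, with $a\ge1$. Let $V=\k^r$, and let
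$K\subseteq\bigwedge^2V$ be spanned by the $2r-3$ elements
\[
\kappa_s=\sum_{j<l,\ j+l=s}e_j\wedge e_l,\qquad 3\le s\le 2r-1 .
\]
Attach $2$-cells to a wedge of $r$ circles along the images of the
$\kappa_s$ under the Koszul differential. Up to a shift, $H_1(E)$ is the
Koszul module $W(V,K)$, which is generated in degree $0$.

If two independent covectors are in echelon form, with pivots $j<l$, then
their wedge product is non-zero on $\kappa_{j+l}$. Hence
$\RR^1_\nu=\{0\}$. Raicu and VandeBogert \cite{RV} showed that
$W_{2r-8}(V,K)\ne0$ whenever $r=p^a+3$, $\dim K=2r-3$, and $W(V,K)$ has
finite length. Thus $J^{2r-8}\cdot\hH_1(X^\nu)\ne0$, whereas $b_1(X)=r$
and $c=r-2$. Taking $r\ge8$, we see that Theorem \ref{thm:A}\eqref{A1}
fails in characteristic $p$. Taking $r=p+3$ with $p$ odd, we see that the
condition $\ch\k\ge r-2$ for $\gamma=0$ in Theorem \ref{thm:B} cannot be
relaxed to $\ch\k\ge r-3$.
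\end{example}

\section{Nilpotent covers}
\label{sect:nilp}

We now climb from $\bar G$ to a nilpotent group $G$, one central extension
at a time.

\subsection{Central commutators}
For a finitely generated group $G$ and a finitely generated $\k G$-module
$M$, the spaces $M/J^qM$ are finite-dimensional. Set
\[
\lambda(M)=\sup_q\,\dim_\k M/J^qM .
\]
The completion of $M$ is finite-dimensional precisely when
$\lambda(M)<\infty$, and then its dimension is $\lambda(M)$. If $G$ acts
through a quotient group, either group may be used to compute $\lambda(M)$.

\begin{lemma}
\label{lem:det}
Let $z\in[G,G]$ be central in $G$, and put $y=z-1$. If
$d=\lambda(M/yM)$ is finite, then $\lambda(M)\le 1^2+2^2+\cdots+d^2$. If
moreover $\ch\k=0$, then $\lambda(M)\le d(d+1)/2$.
\end{lemma}

\begin{proof}
Fix $q$, and let $N=M/J^qM$. The operator $y$ is nilpotent on $N$. The
numbers $d_j=\dim_\k y^jN/y^{j+1}N$ satisfy $d\ge d_0\ge d_1\ge\cdots$,
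and their sum is $\dim_\k N$.

Suppose $d_j=\cdots=d_{j+\ell-1}=e>0$. The module $y^jN/y^{j+\ell}N$ has
dimension $e\ell$, and it is generated by $e$ elements over
$R=\k[y]/(y^\ell)$. So it is free of rank $e$. Since $z$ is central, $G$
acts on it $R$-linearly. The determinant $G\to R^\times$ kills $[G,G]$, and
therefore $(1+y)^e=1$ in $R$. This forces $\ell\le e$, and it forces
$\ell=1$ if $\ch\k=0$. Thus each value $e\in[1,d]$ occurs at most $e$ times
among the $d_j$, and at most once in characteristic $0$.
\end{proof}

\subsection{Comparison with the abelian cover}
Now let $G$ be finitely generated and nilpotent. The ring $\k G$ is
Noetherian, and the ideal $J$ is polycentral. Consequently, $J$ has the
Artin--Rees property: the $J$-adic topology of a finitely generated module
induces the $J$-adic topology on each submodule \cite[Chapter 11]{Pa}. It
follows that $\lambda$ is additive on short exact sequences of finitely
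generated $\k G$-modules.

\begin{theorem}
\label{thm:transfer}
Let $G$ be nilpotent, of Hirsch length $h$. If $\hH_i(X^{\bar\nu})$ has
finite dimension $d$, then $\hH_i(X^\nu)$ is finite-dimensional. If
$\ch\k=0$, its dimension is at most $d^{\,2^{h-r}}$.
\end{theorem}

\begin{proof}
The torsion elements of $G$ form a finite normal subgroup $T$. We argue by
induction on the pair $(h,|T|)$, ordered lexicographically. If $G$ is free
abelian, there is nothing to prove. Otherwise, choose a central element $z$
as follows. If $T\ne1$, let $z$ have prime order. If $T=1$, let $z\ne1$ lie
in the last non-trivial term of the lower central series; then
$z\in[G,G]$. In both cases, $G/\langle z\rangle$ has the same quotient
$\bar G$ as $G$.

Put $y=z-1$ and $C=C_\bullet(X^\nu,\k)$. Then $C/yC$ is the chain complex
of the cover with group $G/\langle z\rangle$. The modules $M=H_i(C)$ and
$M'=H_i(C/yC)$ are finitely generated, as is any subquotient of $C_i$. By
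induction, $\lambda(M')<\infty$.

Suppose $z$ has prime order $p\ne\ch\k$. Then $M'=M/yM$. Also,
$yM=y^qM\subseteq J^qM$ for all $q\ge1$. Hence $\lambda(M)=\lambda(M')$.

Suppose $z$ has order $p=\ch\k$. The terms of $C$ are free over
$\k[y]/(y^p)$. So the filtration of $C$ by the subcomplexes $y^jC$ has $p$
successive quotients, all isomorphic to $C/yC$. By additivity,
$\lambda(M)\le p\,\lambda(M')$.

Finally, suppose $z$ has infinite order. Then $y$ is injective on $C$, and
so $M/yM$ embeds in $M'$. By additivity, $\lambda(M/yM)\le\lambda(M')$.
Lemma \ref{lem:det} shows that $\lambda(M)$ is finite, and that
$\lambda(M)\le\lambda(M')^2$ in characteristic $0$. Since
$G/\langle z\rangle$ has Hirsch length $h-1$, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $G$ is infinite and nilpotent, $r\ge1$. Let $E$ be the first page of
the spectral sequence of $X^{\bar\nu}$. By \eqref{eq:PS} and
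\S\ref{subsec:cycles}, the module $H_i(E)$ is finite-dimensional. By Lemma
\ref{lem:ss}, so is $\hH_i(X^{\bar\nu})$. Now apply Theorem
\ref{thm:transfer}, together with Theorem \ref{thm:A}\eqref{A1} in
characteristic $0$.
\end{proof}

Nilpotency cannot be weakened to virtual nilpotency.

\begin{example}
\label{ex:virt}
Let $\ch\k=0$. Let $\Theta=(\Z\times\R)\cup(\R\times\Z)$ be the square grid
in the plane, and let $\Gamma\cong D_\infty\times D_\infty$ be generated by
the reflections in its lines. This group permutes the unit squares simply
transitively, so $H_1(\Theta,\k)\cong\k\Gamma$. The virtually abelian group
$G=\Gamma\times\Z$ acts on $\Theta\times\Z$. Let
$\sigma\colon G\to\{\pm1\}$ be given by the orientation character of
$\Gamma$, and let $G$ act on $S^2$ through $\sigma$, by a reflection fixing
the base point. Set
\[
W=(\Theta\times\Z)_+\wedge S^2,\qquad X=EG\times_GW .
\]

After subdivision, $W$ is a $G$-CW-complex with finitely many orbits of
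cells. The base point is fixed, and all other stabilizers are finite. Hence
$X$ is homotopy equivalent to a complex of finite type. Since $W$ is simply
connected, $\pi_1(X)=G$, and for $\nu=\mathrm{id}$ we have $X^\nu\simeq W$.
Thus
\[
H_3(X^\nu,\k)\cong H_1(\Theta\times\Z,\k)\otimes\k_\sigma\cong\k G,
\]
and $\hH_3(X^\nu)$ is infinite-dimensional, because $G$ maps onto $\Z$.

On the other hand, the base point gives a copy of $BG$ in $X$. Up to a
shift by $2$, the homology $H_*(X,BG;\k)$ is computed by the coinvariants of
the complex of projective $\k G$-modules
$C_\bullet(\Theta\times\Z,\k)\otimes\k_\sigma$. These coinvariants vanish,
since every cell of $\Theta$ is fixed pointwise by a reflection. Therefore
$H^*(X,\k)\cong H^*(G,\k)\cong H^*(S^1,\k)$, and
$\RR^j_\nu\subseteq\{0\}$ for all $j$.
\end{example}

\subsection{Two applications}
Let $\VV^j_1(X,\k)$ be the set of characters $\chi\colon\pi\to\k^\times$
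for which $H_j(X,\k_\chi)\ne0$. The following is a local Dwyer--Fried
theorem for nilpotent covers.

\begin{corollary}
\label{cor:criterion}
Let $G$ be nilpotent. Then $\hH_j(X^\nu)$ is finite-dimensional for all
$j\le i$ if and only if the trivial character is an isolated point of
\[
\bar\nu^*\big(\operatorname{Hom}(\bar G,\k^\times)\big)\cap
\bigcup_{j\le i}\VV^j_1(X,\k).
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 2.5 and Proposition 4.1]{PS}, the displayed set is the
support of $\bigoplus_{j\le i}H_j(X^{\bar\nu},\k)$. So the statement holds
for $\bar\nu$. Finiteness for $\bar\nu$ implies finiteness for $\nu$, by
Theorem \ref{thm:transfer}.

Conversely, assume finiteness for $\nu$, and choose $z$ as in the proof of
that theorem. There is a spectral sequence of $\k G$-modules
$H_s(\langle z\rangle,H_t(C))\Rightarrow H_{s+t}(C/yC)$. Since
$\langle z\rangle$ is cyclic and central, $H_s(\langle z\rangle,H_t(C))$ is
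a subquotient of $H_t(C)$. By additivity, $\lambda(H_j(C/yC))<\infty$ for
$j\le i$. After finitely many such steps we reach $\bar G$.
\end{proof}

For metabelian quotients, the next statement follows, with a better
bound, from \cite{AFPRW22}.

\begin{corollary}
\label{cor:solv}
Let $\pi$ be a finitely generated group such that the cup product of any
two linearly independent classes in $H^1(\pi,\C)$ is non-zero. Then the
nilpotent quotients of $\pi$ of derived length at most $\ell$ have Hirsch
length bounded by an explicit function of $b_1(\pi)$ and $\ell$.
\end{corollary}

\begin{proof}
Put $b=b_1(\pi)$, and define $h_1=b$ and
$h_{\ell+1}=h_\ell+\binom{2b}{b}^{2^{h_\ell}}$. We show by induction that
$h_\ell$ is such a bound; this is clear for $\ell=1$.

Let $P$ be an infinite nilpotent quotient of derived length at most
$\ell+1$. Its derived subgroup $A=P^{(\ell)}$ is abelian. The group $G=P/A$
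is infinite, since it has the same abelianization as $P$, and its Hirsch
length is at most $h_\ell$. Let $X$ be a $K(\pi,1)$ with finite
$1$-skeleton, and let $\nu\colon\pi\surj G$ be the projection. The
hypothesis gives $\RR^1_\nu\subseteq\{0\}$. The $\C G$-module $A\otimes\C$
is a quotient of $H_1(X^\nu,\C)$, and it is killed by a power of $J$. Hence
$\rank A\le\dim_\C\hH_1(X^\nu)$. Since $r\le b$, Theorem \ref{thm:C} bounds
this by $h_{\ell+1}-h_\ell$.
\end{proof}

\end{document}
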